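\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{REM}[prop]{Remark}
\newenvironment{rem}{\begin{REM}\rm}{\end{REM}}
\newtheorem{EX}[prop]{Example}
\newenvironment{example}{\begin{EX}\rm}{\end{EX}}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1}: }{\hfill$\Box$\bigskip}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\cala}{{\mathcal A}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\git}{/\!/}
\newcommand{\MK}{M^{K}}
\newcommand{\MT}{M^{\rm tor}}
\newcommand{\MH}{\hat{M}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\wt}{wt}
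\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The Kirwan blow-up and the toroidal compactification of the moduli space of cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $X=\PP_{34}$ be the projective space of cubic forms in five variables, with its
natural action of $G=PGL(5;\CC)$. The moduli space of nonsingular cubic threefolds has
two natural compactifications with only finite quotient singularities. One is Kirwan's
partial desingularisation $\MK$ of the geometric invariant theoretic quotient $X\git G$
\cite{K}. The other is the toroidal compactification $\MT$ of the ten-dimensional ball
quotient constructed in \cite{ACT,LS}. Casalaina-Martin, Grushevsky, Hulek and Laza
computed the rational cohomology of both, by quite different methods. They found in each
case that it lies in even degrees, with Betti numbers
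$$1,\ 4,\ 6,\ 10,\ 13,\ 15,\ 13,\ 10,\ 6,\ 4,\ 1,$$
and they asked whether $\MK$ and $\MT$ are isomorphic (\cite{CMGHL1} Remark 1.5).

In \cite{CMGHL2} the same authors showed that the analogous compactifications for cubic
surfaces are not $K$-equivalent, but have the same class in the Grothendieck ring of
varieties. For cubic threefolds they observed that the period map does not extend to an
isomorphism, and they left the analogues of both these theorems open (\cite{CMGHL2}
Remark 1.4). We settle these questions here. The top self-intersection numbers of the
canonical classes of $\MK$ and $\MT$ are different, so these varieties are {\em neither
isomorphic nor $K$-equivalent} (Theorem \ref{degree}). They are not even homeomorphic
(Theorem \ref{homeo}). On the other hand they are {\em piecewise isomorphic}: they can be
partitioned into finitely many locally closed subvarieties which are isomorphic in pairs
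(Theorem \ref{piecewise}). Their classes in the Grothendieck ring therefore agree, and
the equality of their Betti numbers follows without computing either set.

The reason for the coincidence is that $\MT$ can be obtained by Kirwan's construction,
with the same centres, provided that the last two blow-ups are weighted (Theorem
\ref{weighted}). The weights are read off from the actions of the stabilisers on the normal
spaces to the centres. Thus the fibres of the two constructions come from two gradings of
one ring. A similar argument shows that Kirwan's partial desingularisation is piecewise
isomorphic to the toroidal compactification whenever a quotient of a nonsingular
projective variety is the Baily--Borel compactification of a ball quotient, with the
stable locus as its interior (Theorem \ref{general}). This covers cubic surfaces and the
arithmetic Deligne--Mostow varieties, for which the two compactifications have been
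compared in \cite{GKS,HM1,HM2}.

That a toroidal compactification should behave like a weighted blow-up is suggested by
the example in \cite{CMGHL2} $\S$2, and weighted blow-ups are related to the ball quotient
for plane quartics in \cite{AL}. The strategy of comparing top self-intersection numbers
through their denominators is taken from \cite{CMGHL2}.

The paper is arranged as follows. $\S$1 recalls the two compactifications, and $\S$2
describes slices at the centres of the blow-ups. In $\S$3 the toroidal boundary divisors
are located in these slices by means of log discrepancies, and $\S$4 deduces the
piecewise isomorphisms. $\S$5 and $\S$6 use the prime 11 to tell $\MK$ and $\MT$ apart;
they need from $\S$3 only the existence of a morphism from $\MT$ to the first blow-up of
$X\git G$.

\section{Background}

All varieties are complex. For details of the construction of $\MK$ we refer to
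\cite{CMGHL1} Chapter 2 and Appendix B.

By \cite{A,Y}, nonsingular and nodal cubic threefolds are stable, and the complement of
$X^s/G$ in $X\git G$ is the disjoint union of a point and a rational curve. The
corresponding closed orbits in $X^{ss}$ are those of
$$F_\Delta=x_0x_1x_2+x_3^3+x_4^3$$
and of
$$F_{\alpha,\beta}=\alpha x_2^3+x_0x_3^2+x_1^2x_4-x_0x_2x_4+\beta x_1x_2x_3,
\qquad(\alpha,\beta)\neq(0,0),$$
and $4\alpha/\beta^2$ is a coordinate on the curve. The cubic $F_\Delta$ has three
singular points, of type $D_4$, at the first three coordinate points of $\PP_4$. If
$4\alpha/\beta^2\neq0,1$ then $F_{\alpha,\beta}$ has two singular points, of type $A_5$, at
the first and last coordinate points. If $4\alpha/\beta^2=1$ it is the chordal cubic, whose
stabiliser is $PGL(2;\CC)$. The identity components of the stabilisers of $F_\Delta$ and
of the non-chordal $F_{\alpha,\beta}$ are respectively
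$$R_1=\{\diag(t_0,t_1,t_2,1,1):t_0t_1t_2=1\},\qquad
R_2=\{\diag(t^{-2},t^{-1},1,t,t^2):t\in\CC^*\}.$$

The first step of Kirwan's construction is the blow-up $\hat X$ of $X^{ss}$ along the orbit
of the chordal cubic. The normal space to this orbit is the space of binary forms of
degree 12. Let $\MH=\hat X^{ss}\git G$, and let $D_h\subset\MH$ be the exceptional divisor,
which is irreducible and $\QQ$-Cartier. The complement of $\MH^s=\hat X^s/G$ in $\MH$ is
the disjoint union of the point $C_1$ represented by $F_\Delta$ and the proper transform
$C_2$ of the rational curve. The curve $C_2$ meets $D_h$ in one point, represented by a
binary form with two roots of multiplicity six. The closed orbits over $C_i$ form a
nonsingular closed subvariety $Z_i$ of $\hat X^{ss}$, and the identity components of their
stabilisers are conjugate to $R_i$.

Let $\tilde X$ be the blow-up of $\hat X^{ss}$ along $Z_1\cup Z_2$. Then
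$\tilde X^{ss}=\tilde X^s$ and $\MK=\tilde X^{ss}/G$. If ${\mathcal I}$ is the ideal sheaf
of $Z_1\cup Z_2$ then by \cite{K} $\S$3
\begin{equation}\label{kirwan}
\MK=\Proj_{\MH}\bigoplus_{m\geq0}({\mathcal I}^m)^G.
\end{equation}
We write $\pi:\MK\to\MH$ for the projection and $E_i$ for the prime divisor
$\pi^{-1}(C_i)$.

Now let $\BB$ be the ten-dimensional complex ball. The relevant arithmetic group $\Gamma$
is the projective isometry group of a Hermitian lattice $\Lambda$ of signature $(10,1)$
over the Eisenstein integers. Let $M^*$ be the Baily--Borel compactification of
$\BB/\Gamma$.

\begin{prop}[\cite{ACT} Theorem 1.1 and Lemma 2.3]\label{act}
The period map extends to a morphism $\rho:\MH\to M^*$, which restricts to an isomorphism
$\MH^s\to\BB/\Gamma$ and maps $C_1$ and $C_2$ to the two cusps. The monodromy around the
discriminant hypersurface in $X$ is a complex reflection of order three.
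\end{prop}

We also need some standard facts about an arithmetic ball quotient $\BB/\Gamma$ of any
dimension \cite{AMRT,Mu}. Let $F$ be the finite group obtained by dividing the stabiliser
in $\Gamma$ of a cusp by its subgroup of unipotent elements. There is an ample line bundle
$L$ on an abelian variety $J$, with an action of $F$, such that the toroidal
compactification near the corresponding boundary divisor is the quotient by $F$ of a
neighbourhood of the zero section in $L^{-1}$. The Baily--Borel compactification is
obtained by contracting the zero section. Hence its completed local ring at the cusp is
the completion of the graded ring
\begin{equation}\label{theta}
\bigoplus_{m\geq0}H^0(J,L^m)^F,
\end{equation}
and the boundary divisor is the Proj of this ring.

In our case let $\sigma:\MT\to M^*$ be the contraction, let $T_i$ be the boundary divisor
over the cusp $\rho(C_i)$, and let $T=T_1+T_2$. Let $D=\sum(1-1/e_j)D_j$ be the branch
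divisor of $\BB\to\BB/\Gamma$, where $e_j$ is the ramification index along $D_j$. We use the
same symbols for divisors in $\BB/\Gamma$ and for their closures in its compactifications.

\begin{prop}\label{tor}
i) $T_1$ and $T_2$ are normal, and $-T$ is $\sigma$-ample.

\noindent ii) An effective divisor on $\MT$ with no component in $T$ is $\sigma$-nef.

\noindent iii) The pair $(\MH,D)$ is log canonical, and $T_1$ and $T_2$ are the only
divisors over $\MH$ with log discrepancy zero. Likewise, if $U\to\MH$ is \'etale, the
divisors over $U$ with log discrepancy zero are the extensions of $T_1$ and $T_2$ which
have a centre on $U$.
\end{prop}

\begin{pf}
The first two parts follow from the local description, since effective divisors on abelian
varieties are nef. For the third, $\MT$ is a finite quotient of the nonsingular toroidal
compactification $Y$ for a neat normal subgroup of $\Gamma$. The boundary $\partial Y$ is
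nonsingular, and $K_Y+\partial Y$ is the pullback both of $K_{\MT}+D+T$ and of a
$\QQ$-Cartier divisor on the Baily--Borel compactification \cite{Mu}. Thus
$K_{\MT}+D+T=\sigma^*(K_{M^*}+D)$. Also $K_{\MH}+D=\rho^*(K_{M^*}+D)$, because $\rho$
contracts no divisor. The only divisors of log discrepancy zero over $(Y,\partial Y)$ are
the components of $\partial Y$. Now use the formula for log discrepancies under finite maps
in the proof of \cite{KM} Proposition 5.20.
\end{pf}

We write $\ld(v)$ for the log discrepancy of a divisorial valuation $v$, normalised so that
$\ld(cv)=c\ld(v)$. The formula just quoted says that it is unchanged by restriction of $v$
along a finite crepant map of pairs.

\section{Slices at the centres of the blow-ups}

Let $x\in Z_i$ be the point given by $F_\Delta$ or by some $F_{\alpha,\beta}$; in the chordal
case we mean the limit in $\hat X$ of the neighbouring $F_{\alpha,\beta}$. Let $H$ be the
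stabiliser of $x$, with identity component $R=R_i$, and let $N$ be the normal space at $x$
to its orbit in $\hat X$. Write $N=N_0\oplus N'$, where $N_0=N^R$ and $N'$ is the sum of
the other weight spaces. The involution $\tau$ which interchanges $x_j$ and $x_{4-j}$ fixes
every $F_{\alpha,\beta}$ and inverts $R_2$.

\begin{lem}\label{weights}
i) If $i=1$ then $N$ has dimension 12, and $R$ acts on it by the characters
$t_j,t_j^2,t_j^2,t_j^3$ for $j=0,1,2$. The group $H/R$ embeds in $S_3\times S_3$.

\noindent ii) If $i=2$ then $N$ has dimension 11, and $R$ acts on it with weights
$0,\pm2,\pm3,\pm4,\pm5,\pm6$. The order of $H/R$ divides 4, and if $\beta\neq0$ then $H$ is
generated by $R$ and $\tau$.
\end{lem}

\begin{pf}
i) $N$ is the part of degree three of the Jacobian ring of $F_\Delta$. It has a basis
consisting of $x_jx_3x_4$, $x_j^2x_3$, $x_j^2x_4$ and $x_j^3$ for $j=0,1,2$. As $H$
normalises $R$, it permutes the lines spanned by $x_0,x_1,x_2$ and preserves the plane
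spanned by $x_3,x_4$. It therefore also permutes the three linear factors of
$x_3^3+x_4^3$. An element inducing the identity on both triples lies in $R$.

ii) The weights $0,\pm1,\ldots,\pm6$ have multiplicities $5,4,4,3,2,1,1$ in the space of
cubic forms, and $5,4,3,2,1,0,0$ in the Lie algebra of $GL(5;\CC)$. Since the stabiliser
has dimension one, subtraction gives the weights when $x$ is not on the exceptional
divisor. When it is, the normal to that divisor has weight 0, the projectivised space of
binary forms contributes $\pm1,\ldots,\pm6$, and the $PGL(2;\CC)$-orbit removes $\pm1$.

An element of $G$ normalising $R$ is diagonal or $\tau$ times a diagonal element. A
diagonal element preserving $F_{\alpha,\beta}$ up to a scalar has the form
$\diag(a^2,a,1,b,b^2)$ with $(ab)^2\alpha=\alpha$ and $ab\beta=\beta$, and it lies in $R$
exactly when $ab=1$.
\end{pf}

\begin{lem}\label{free}
Outside closed subsets of codimension at least two, the points of $\hat X^{ss}$ and of
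$\tilde X^{ss}$ are stable with trivial stabiliser.
\end{lem}

\begin{pf}
Nonsingular cubic threefolds with an automorphism of prime order form families of
dimension at most seven in the ten-dimensional moduli space (\cite{GL} Theorem 2.5). So it
is enough to consider general points of the discriminant and of the three exceptional
divisors.

A general nodal cubic has the form $x_0q+c$, where $q=c=0$ is a general canonical curve of
genus four in $\PP_3$. This curve has no automorphisms, so an automorphism of the cubic
has the form $x_0\mapsto ax_0+\ell(x_1,\ldots,x_4)$ with the other variables fixed. Then
$\ell q=(a-1)c$, which forces $a=1$ and $\ell=0$. A general set of twelve points of $\PP_1$
is stable and has trivial stabiliser in $PGL(2;\CC)$.

It remains to see that $H$ acts freely at a general point of $\PP(N')$, for general
$x\in Z_i$. The torus $R$ does so, because the ratios of its characters on $N'$ generate
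its character group. We check that $H/R$ acts faithfully on $\PP(N')\git R$. Every
coordinate hyperplane of $\PP(N')$ contains stable points, so these hyperplanes have
distinct images in the quotient. If $i=2$ then $\tau$ permutes them nontrivially. If $i=1$
the first factor $S_3$ is detected by the hyperplanes on which the coefficients of the
$x_j^3$ vanish, and the second by the ratio of the coefficients of $x_0^2x_3$ and
$x_0^2x_4$.
\end{pf}

By Luna's theorem \cite{Luna} there is a nonsingular affine $H$-invariant subvariety $S$ of
$\hat X^{ss}$ through $x$, with an equivariant map $S\to N$ sending $x$ to 0, such that the
maps
$$N\git H\longleftarrow S\git H\longrightarrow\MH$$
are \'etale, and $S$ and $G\times_HS$ are the pullbacks of $N$ and $\hat X^{ss}$. We shrink
$S$ so that $S$ and $S^R$ are connected, and call it a {\em slice}. By Lemma \ref{weights}
the points of $N$ with closed orbit and infinite stabiliser are those of $N_0$. Hence $S^R$
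is the preimage of $Z_i$ in $S$, and $S^R\git H$ is the preimage of $C_1\cup C_2$ in
$S\git H$.

Choose coordinates $y_1,\ldots,y_n$ on $N$ which diagonalise $R$. We give $\CC[N]$ two
gradings. For both, the coordinate on $N_0$ (if there is one) has degree 0. If the
character of $y_j$ is the $k$th power of a primitive character, with $k>0$, we set
$$\deg y_j=1\quad\mbox{and}\quad\wt y_j=k.$$
Thus the nonzero values of $\wt$ are $1,2,2,3$, repeated three times, when $i=1$, and
$2,3,4,5,6$, repeated twice, when $i=2$. As $H$ normalises $R$ it preserves both gradings,
so $\cala=\CC[N]^H$ is bigraded. For $\gamma=\deg$ or $\wt$ let
$$\Bl_\gamma=\Proj\bigoplus_{m\geq0}\cala_{\gamma\geq m}\longrightarrow N\git H$$
be the corresponding weighted blow-up. Its reduced exceptional locus is
$\Proj(\cala,\gamma)$, and its reduced fibre over the image of $0\in N$ is
$\Proj(\CC[N']^H,\gamma)$. By (\ref{kirwan}) we have
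\begin{equation}\label{localK}
\MK\times_{\MH}S\git H\cong\Bl_{\deg}\times_{N\git H}S\git H.
\end{equation}

The product $y_1\cdots y_n$ is $R$-invariant. So contracting
$dy_1\wedge\cdots\wedge dy_n$ with a basis of the Lie algebra of $R$ gives a volume form
$\omega$ on the quotient of the open set where $R$ acts freely with closed orbits. By Lemma
\ref{free}, $\omega$ trivialises the canonical sheaf of $S\git R$, and the finite map
$S\git R\to S\git H$ is \'etale in codimension one. On the toric variety $N\git R$ we have,
up to a constant,
\begin{equation}\label{omega}
\omega=y_1\cdots y_n\,\omega_0,
\end{equation}
where $\omega_0$ is an invariant volume form on the open torus.

\begin{lem}\label{canonical}
The divisor $36K_{\MH}$ is Cartier near $C_1\cup C_2$, and
$$K_{\MK}=\pi^*K_{\MH}+11E_1+9E_2.$$
\end{lem}

\begin{pf}
The group $H/R$ acts on $\omega$ by a character, and its order divides 36. This gives the
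first statement. By Lemma \ref{free}, $K_{\MH}$, $K_{\MK}$ and $E_i$ pull back to the
canonical divisors of $\hat X^{ss}$ and $\tilde X^{ss}$ and to the reduced exceptional
divisors. The second statement follows because $Z_1$ and $Z_2$ have codimensions 12 and 10.
\end{pf}

\section{The toroidal compactification as a weighted blow-up}

We can now state the counterpart of (\ref{localK}) for $\MT$.

\begin{thm}\label{weighted}
The birational map from $\MT$ to $\MH$ is a morphism $\psi$, and for every slice $S$ there
is an isomorphism over $S\git H$
$$\MT\times_{\MH}S\git H\cong\Bl_{\wt}\times_{N\git H}S\git H.$$
\end{thm}

\begin{rem}
The existence of $\psi$ also follows from the description of $\MH$ as a semi-toric
compactification in the sense of Looijenga \cite{Lo}. We include a direct proof.
\end{rem}

Before proving the theorem we determine $D$ and compute one log discrepancy. Let
$D_n\subset\MH$ be the closure of the locus of nodal cubics. The next lemma is known (see
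\cite{CML} $\S$7).

\begin{lem}\label{branch}
$D=\frac23D_n+cD_h$ for some $c\geq0$.
\end{lem}

\begin{pf}
By Lemma \ref{free} the map $X^s\to X^s/G$ has a local analytic section near a general point
of any prime divisor. So the monodromy around the preimage of this divisor in $X^s$
generates the inertia group of $\BB\to\BB/\Gamma$ along it. This monodromy has order three
for $D_n$ by Proposition \ref{act}, and is trivial for a divisor which meets the locus of
nonsingular cubics.
\end{pf}

Let $S$ be a slice, and let $v$ be the monomial valuation centred on $S^R$ with
$v(y_j)=\wt y_j$. The functions on $S$ with $v\geq m$ form the ideal generated by the
monomials of weight at least $m$. Hence
\begin{equation}\label{ideals}
\{f\in\calo(S\git H):v(f)\geq m\}=\cala_{\wt\geq m}\,\calo(S\git H).
\end{equation}

\begin{lem}\label{lcplace}
The restriction of $v$ to $S\git H$ is divisorial, and its log discrepancy with respect to
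the pullback of $D$ is zero.
\end{lem}

\begin{pf}
We may work on $S\git R$, which is \'etale over $N\git R$. The restriction of $v$ to
$N\git R$ is a positive multiple of the valuation of a toric divisor, along which
$\omega_0$ has a simple pole. Since $D_h$ does not contain $C_i$, it follows from
(\ref{omega}) and Lemma \ref{branch} that
\begin{equation}\label{ld}
\ld(v)=\sum_j\wt y_j-\frac23\,v(\delta),
\end{equation}
where $\delta$ is a local equation for the discriminant at a general point $s$ of $S^R$. The
sum is 24 when $i=1$ and 40 when $i=2$. As $\ld(v)\geq0$ by Proposition \ref{tor}, it
suffices to show that $v(\delta)\geq36$ when $i=1$ and $v(\delta)\geq60$ when $i=2$.

The point $s$ is represented by an $R$-invariant cubic form $F$, with three $D_4$ points or
two $A_5$ points, all at coordinate points of $\PP_4$. Parametrise the nearby points of $X$
as $F+u$, where $u$ lies in an $R$-invariant complement to $\CC F$. Let $P$ be one of the
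singular points, let $x_j$ be the coordinate which does not vanish at $P$, and let $\mu$ be
the Milnor number. For small $u$ the function $(F+u)/x_j^3$ has $\mu$ critical points near
$P$, counted with multiplicity. The product $\delta_P(u)$ of its critical values is
holomorphic in $u$.

The product of the $\delta_P$ over all $P$ vanishes exactly on the discriminant, and it
does so to first order. Indeed at a general point of the discriminant just one critical
value is zero, and this value has nonzero derivative in the direction $x_j^3$. So we may
take $\delta=\prod_P\delta_P$.

Let $\chi_j$ be the character by which $R$ acts on $x_j$. Since $R$ fixes $F$ and $P$, it
multiplies each critical value by $\chi_j^{\pm3}$, and so $\delta_P$ is an eigenfunction
with character $\chi_j^{\pm3\mu}$. Expand its restriction to $S$ as a power series at $s$ in
the coordinates $y_k-y_k(s)$. Every monomial which occurs has this same character.

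If $i=1$ the character is $t_j^{\pm12}$. A monomial has character
$(t_0^{m_0}t_1^{m_1}t_2^{m_2})^{\pm1}$, where the $m_k$ are non-negative and add up to its
weight. For this to equal $t_j^{\pm12}$, two of the $m_k$ must differ by 12. Hence
$v(\delta_P)\geq12$ for each of the three points $P$. If $i=2$ the character is $t^{\pm30}$.
A monomial with character $t^m$ has weight at least $|m|$, so $v(\delta_P)\geq30$ for each
of the two points $P$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{weighted}]
By Lemma \ref{lcplace} there is a divisor over $\MH$ with log discrepancy zero and centre
$C_i$. By Proposition \ref{tor}(iii) it is $T_i$. In particular the centres of $T_1$ and
$T_2$ on $\MH$ are not contained in $D_h$.

Choose a nonsingular projective variety $W$ with birational morphisms $a:W\to\MH$ and
$b:W\to\MT$ which agree over $M^*$, and put
$$E=a^*D_h-b^*D_h.$$
By the previous paragraph $T_1$ and $T_2$ do not appear in $E$, so $E$ is exceptional for
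both $a$ and $b$. On $\MH$ the divisor $D_h$ is $\rho$-ample, because the only contracted
curve $C_2$ meets $D_h$ and is not contained in it. On $\MT$ it is $\sigma$-nef by
Proposition \ref{tor}(ii). Hence $E$ is $b$-nef and $-E$ is $a$-nef, and the negativity
lemma (\cite{KM} Lemma 3.39) gives $E=0$. A curve contracted by $b$ therefore has degree
zero on $a^*D_h$, and so is contracted by $a$. Thus $a$ factors through a morphism
$\psi:\MT\to\MH$.

Since $\sigma=\rho\psi$, the divisor $-T$ is $\psi$-ample, and so
\begin{equation}\label{projT}
\MT=\Proj_{\MH}\bigoplus_{m\geq0}\psi_*\calo(-mT).
\end{equation}
Let $T_S$ be the pullback of $T$ to $\MT\times_{\MH}S\git H$. It is normal, being \'etale
over $T$. It is connected, because $\psi$ has connected fibres and $S^R\git H$ is connected.
So it is irreducible, and by Proposition \ref{tor}(iii) it is the only divisor over
$S\git H$ with log discrepancy zero. By Lemma \ref{lcplace} the restriction of $v$ to
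$S\git H$ is therefore $e$ times the order of vanishing along $T_S$, for some positive
integer $e$. By (\ref{ideals}) the pullback of $\psi_*\calo(-mT)$ to $S\git H$ is generated
by $\cala_{\wt\geq em}$. The theorem now follows from (\ref{projT}).
\end{pf}

\begin{example}
When $i=1$ the ring $\CC[N]^R$, graded by $\wt$, is the Segre product of three polynomial
rings with generators of weights $1,2,2,3$. So $T_1$ is the quotient of the product of
weighted projective spaces $\PP(1,2,2,3)^3$ by the finite group $H/R$. Similarly the general
fibre of $T_2\to C_2$ is the symmetric square of $\PP(2,3,4,5,6)$. The corresponding fibres
of $\pi$ are $\PP_{11}\git H$ and $\PP_9\git H$.
\end{example}

\section{Changing the grading}

Call a grading of a $\CC$-algebra {\em positive} if it is concentrated in non-negative
degrees and the part of degree zero is $\CC$.

\begin{lem}\label{two}
Let $A$ be a reduced finitely generated $\ZZ^2$-graded algebra whose two $\ZZ$-gradings
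$\gamma_1$ and $\gamma_2$ are positive. Then $\Proj(A,\gamma_1)$ and $\Proj(A,\gamma_2)$ are
piecewise isomorphic.
\end{lem}

\begin{pf}
If $A=\CC$ both are empty. Otherwise choose a minimal prime ${\mathfrak p}$, which is
bihomogeneous, and bihomogeneous generators of $A$ of positive degrees. Let $f$ be the
product of those generators which are not in ${\mathfrak p}$, multiplied by a bihomogeneous
element which lies in all the other minimal primes but not in ${\mathfrak p}$. Then the
bidegrees occurring in $A_f$ form a nonzero lattice $L\subseteq\ZZ^2$, and there is a unit
of each of these bidegrees. Hence $A_f$ is the group algebra $A'[L]$, where $A'$ is its part
of bidegree zero.

The kernel of $\gamma_j$ on $L$ has rank ${\rm rk}\,L-1$ for both $j=1$ and $j=2$. So in
both Proj's the open subset $f\neq0$ is isomorphic to
$$\Spec A'\times(\CC^*)^{{\rm rk}\,L-1}.$$
The complements are the two Proj's of the reduction of $A/(f)$, and we conclude by
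noetherian induction.
\end{pf}

\begin{thm}\label{piecewise}
$\MK$ and $\MT$ are piecewise isomorphic. In particular they have the same class in the
Grothendieck ring of varieties, and the same Hodge numbers.
\end{thm}

\begin{pf}
Both $\pi$ and $\psi$ are isomorphisms over $\MH^s$. By (\ref{localK}) and Theorem
\ref{weighted}, their reduced fibres over any point of $C_1\cup C_2$ are
$\Proj(\CC[N']^H,\deg)$ and $\Proj(\CC[N']^H,\wt)$, where $N'$ and $H$ belong to that point.
These are piecewise isomorphic by Lemma \ref{two}. So it suffices to treat the preimages of
some nonempty Zariski open subset of $C_2$.

Take $x=F_{\alpha_0,1}$ with $\alpha_0\neq0,\frac14$, so that $H$ is generated by $R$ and
$\tau$. The monomial $x_2^3$ does not lie in the Jacobian ideal of $F_{\alpha_0,1}$. For
otherwise some diagonal matrix with entries $a_0,\ldots,a_4$ would satisfy $a_2\neq0$ and
$$a_0+2a_3=2a_1+a_4=a_0+a_2+a_4=a_1+a_2+a_3=0,$$
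which is impossible. We can therefore realise $N$ as an $H$-invariant complement to the part
of degree three of this ideal with $N_0=\CC x_2^3$, and take $S$ to be an open subset of
$x+N$.

Then $S^R$ is an open subset of the line $\{F_{\alpha,1}\}$, and $H$ acts trivially on it. Its
\'etale map to $C_2$ is injective, since $4\alpha$ is a coordinate on $C_2$, and so identifies
it with an open subset $C^0$ of $C_2$. By (\ref{localK}) and Theorem \ref{weighted} the
reduced preimages of $C^0$ in $\MK$ and $\MT$ are
$$C^0\times\Proj(\CC[N']^H,\deg)\quad\mbox{and}\quad C^0\times\Proj(\CC[N']^H,\wt),$$
and Lemma \ref{two} applies again.

The last assertion holds because a projective variety with finite quotient singularities
has pure cohomology, so that its Hodge numbers are determined by its class in the
Grothendieck ring.
\end{pf}

When the strictly semistable points of a quotient are isolated, we do not need to identify
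the second grading. We can use instead the conjugacy of maximal tori in the automorphism
group of a singularity (cf.\ \cite{HaM}).

\begin{lem}\label{formal}
Let $A$ and $A'$ be finitely generated positively graded domains whose completions at their
irrelevant ideals are isomorphic. Then $\Proj A$ and $\Proj A'$ are piecewise isomorphic.
\end{lem}

\begin{pf}
Let $(\calo,{\mathfrak m})$ be the common completion, and let $\lambda$ and $\lambda'$ be
the actions of $\CC^*$ on it given by the gradings. For $k\geq2$ let $G_k$ be the closed
connected subgroup of ${\rm Aut}(\calo/{\mathfrak m}^k)$ which they generate. The map
$G_{k+1}\to G_k$ is surjective with unipotent kernel $U_k$.

Choose a maximal torus $Q_2$ of $G_2$ containing the image of $\lambda$, and an element $g_2$
which conjugates $\lambda'$ into $Q_2$. Suppose that $Q_k$ and $g_k$ have been chosen in
$G_k$. The preimage of $Q_k$ in $G_{k+1}$ is connected and solvable, so it equals
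$Q_{k+1}\ltimes U_k$ for a maximal torus $Q_{k+1}$ containing the image of $\lambda$. Any lift
of $g_k$ conjugates $\lambda'$ into this preimage. After multiplying the lift by an element
of $U_k$ we get an element $g_{k+1}$ which conjugates $\lambda'$ into $Q_{k+1}$.

The $g_k$ define an automorphism of $\calo$, and after applying it we may assume that
$\lambda$ and $\lambda'$ commute. The weight spaces of $\lambda$ in $\calo$ are the graded
pieces of $A$. They are finite dimensional and preserved by $\lambda'$, so $A$ is bigraded
and $A\subseteq A'$. By symmetry $A=A'$, and we can apply Lemma \ref{two}.
\end{pf}

\begin{thm}\label{general}
Let a reductive group $G$ act linearly on a nonsingular projective variety $X$. Suppose
that $X\git G$ is isomorphic to the Baily--Borel compactification of an arithmetic ball
quotient, and that the isomorphism identifies $X^s/G$ with the ball quotient itself. Then
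Kirwan's partial desingularisation of $X\git G$ is piecewise isomorphic to the toroidal
compactification.
\end{thm}

\begin{pf}
It suffices to compare the fibres over each of the finitely many cusps. Let $H$ be the
stabiliser of a point in the closed orbit over a cusp, and let $N$ be the normal space to
this orbit. By Luna's theorem the completed local ring at the cusp is the completion of
$\CC[N]^H$.

The cusp is an isolated point of the complement of $X^s/G$, so by homogeneity every nonzero
closed orbit in $N$ has finite stabiliser. Hence $\PP(N)^{ss}=\PP(N)^s$. Over this cusp
Kirwan's construction therefore consists of one blow-up, along the closed orbit, and its
fibre is $\Proj\CC[N]^H$. Now apply Lemma \ref{formal} to $\CC[N]^H$ and the ring
(\ref{theta}).
\end{pf}

\begin{example}
The hypothesis holds for cubic surfaces by \cite{ACTs}, and we recover \cite{CMGHL2} Theorem
1.3. It also holds for all the non-compact arithmetic ball quotients of Deligne and Mostow
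\cite{DM,Mo,KLW}, where $G=SL(2;\CC)$ and $X$ is a product of symmetric powers of $\PP_1$. So
the two compactifications have the same class in the Grothendieck ring in all these cases.
This includes the cases, such as eight unordered points, in which the natural map between
them is not an isomorphism \cite{HM1,HM2}.
\end{example}

\section{Isotropy groups of order eleven}

We return to cubic threefolds. The interior $\BB/\Gamma$ has isotropy groups of order
divisible by 11, for example at the Klein cubic. The next two lemmas show that the boundary
of $\MK$ has them too, while the boundary of $\MT$ does not.

\begin{lem}\label{noeleven}
Near each point of some neighbourhood of $T$, the variety $\MT$ is the quotient of a manifold
by a finite group of order prime to 11.
\end{lem}

\begin{pf}
A cusp corresponds to a primitive isotropic sublattice $I$ of rank one in $\Lambda$. An
element of its stabiliser in $\Gamma$ has a unique representative which acts trivially on
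$I$, and it is unipotent exactly when this representative acts trivially on $I^\perp/I$. So
the finite group $F$ of $\S$1 embeds in $GL(9;\QQ(\sqrt{-3}))$. This group has no element of
order 11, because the eleventh cyclotomic polynomial has degree 10 and is irreducible over
$\QQ(\sqrt{-3})$.
\end{pf}

\begin{lem}\label{eleven}
There is a point of $E_2$ near which $\MK$ is analytically isomorphic to the quotient of
$\CC^{10}$ by a cyclic group of order 11 acting with weights $(0,1,1,2,3,4,5,8,9,10)$.
\end{lem}

\begin{pf}
Take $x=F_{\alpha,1}$ general, and let $e_k$ be a vector of weight $k$ in $N$. Consider the
point of the blow-up of $N$ along $N_0$ which lies over 0 and is given by the line through
$e_5+e_{-6}$. It is stable. Its stabiliser in $H$ lies in $R$, because $\tau$ reverses the
weights, and so it is $\{t:t^5=t^{-6}\}$, which has order 11.

This group acts with weight 0 on $N_0$ and with weight 5 on the normal to the exceptional
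divisor. On the normal space to the orbit in $\PP(N')$ it acts with weights $k-5$ for
$k=2,3,4,6,-2,-3,-4,-5$. Now use (\ref{localK}).
\end{pf}

\begin{thm}\label{homeo}
$\MK$ and $\MT$ are not homeomorphic.
\end{thm}

\begin{pf}
For a variety $Y$ with finite quotient singularities, let $\Sigma(Y)$ be the set of points
$y$ such that $H_*(Y,Y\setminus\{y\};\ZZ)$ has an element of order 11. This set is a
topological invariant. It is a union of strata of the stratification by isotropy type, so it
has finitely many connected components.

By Lemma \ref{noeleven} and the transfer, $\Sigma(\MT)$ misses a neighbourhood of $T$. So it
equals $\Sigma(\BB/\Gamma)$, and this set lies in a compact subset of $\BB/\Gamma$. It follows
that $\Sigma(\BB/\Gamma)$ is both open and closed in $\Sigma(\MK)$.

Near the point of Lemma \ref{eleven}, $\MK$ is the product of $\CC$ with the cone on a lens
space whose first homology group is $\ZZ/11$. This point therefore lies in $\Sigma(\MK)$, and
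$\Sigma(\MK)$ has more connected components than $\Sigma(\MT)$.
\end{pf}

\section{The degree of the canonical class}

As in \cite{CMGHL2}, two normal projective $\QQ$-Gorenstein varieties are called
$K$-equivalent if their canonical divisors have $\QQ$-linearly equivalent pullbacks to some
common resolution. Their canonical classes then have the same top self-intersection number.
We write $\ZZ_{(11)}$ for the ring of rational numbers with denominators prime to 11.

\begin{thm}\label{degree}
The rational number $K_{\MK}^{10}-K_{\MT}^{10}$ has 11-adic valuation $-2$. In particular
$\MK$ and $\MT$ are not $K$-equivalent.
\end{thm}

The main step is the following calculation on $E_2$. We abbreviate $K_{\MH}$ to $K$.

\begin{lem}\label{E2}
The 11-adic valuation of $E_2^{10}$ is $-2$, and that of $E_2^9\cdot\pi^*K$ is at least $-1$.
\end{lem}

\begin{pf}
We first replace $E_2$ by a toric bundle over $\PP_1$. Define
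$f:\CC^2\setminus\{0\}\to X^{ss}$ by
$$f(z_0,z_1)=F_{z_0^4,\,z_1^2},$$
and let $\lambda(s)\in G$ multiply $x_0,\ldots,x_4$ by $1,s,s^2,s,1$. Then
$f(sz)=\lambda(s)f(z)$ in $X$, and $\lambda$ commutes with $R=R_2$ and with $\tau$. The map
$f$ lifts equivariantly to $Z_2$, and induces a map $\PP_1\to C_2$ of degree 4. The pullback
of the normal bundle of $Z_2$ descends to $\PP_1$. There it splits under $R$ as a sum of line
bundles $L_k$, for $k=\pm2,\ldots,\pm6$. Their degrees $l_k$ are integers, and
$l_{-k}=l_k$ because of $\tau$.

We claim that
\begin{equation}\label{l56}
l_5-l_6=1.
\end{equation}
Neither 5 nor 6 is a weight of $R$ on the Lie algebra of $G$, so neither occurs in the tangent
spaces to $Z_2$ or to the chordal orbit. Along the fixed points of $R$, the differential of
$\hat X\to X$ multiplies the directions normal to the chordal orbit which have nonzero weight
by a local equation of the exceptional divisor. Hence $L_5$ and $L_6$ are obtained from the
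corresponding weight subbundles of $f^*TX$ by tensoring with one and the same line bundle.
These subbundles are spanned by $x_3x_4^2$ and $x_4^3$, on which $\lambda$ acts with weights 1
and 0. This proves (\ref{l56}).

Let $Y\to\PP_1$ be the fibrewise quotient $\PP(\bigoplus L_k)\git R$, let $h$ be the class of
$\calo(1)$ on $Y$, and let $\phi$ be the class of a fibre. The natural map $Y\to E_2$ has
degree $4\cdot2=8$, by Lemma \ref{weights} and the proof of Lemma \ref{free}, and it pulls
$-E_2$ back to $h$. It pulls $\pi^*K$ back to $d\phi$, where $d$ is an integer, since $K$ comes
from the $G$-linearised canonical bundle of $\hat X^{ss}$. Thus
\begin{equation}\label{cover}
E_2^{10}=-\frac18\,h^9\quad\mbox{and}\quad E_2^9\cdot\pi^*K=\frac d8\,h^8\phi.
\end{equation}

Let $\Delta=\{m\in\RR_{\geq0}^{10}:\sum m_k=1\}$, and let $P\subset\Delta$ be the
eight-dimensional polytope defined by $\sum km_k=0$. We give both their lattice measures. For
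sufficiently divisible $r>0$, the direct image of $\calo(r)$ on $\PP_1$ is the sum of the line
bundles $\calo(-\sum l_km_k)$ over the lattice points $m$ of $rP$, and the higher direct
images vanish. Taking the leading terms of its Euler characteristic and its rank gives
$$h^9=-\Phi(l)\quad\mbox{and}\quad h^8\phi=\frac19\,\Phi(1,\ldots,1),
\qquad\mbox{where }\ \Phi(l)=9!\int_P\sum_kl_km_k\,dm.$$

To evaluate $\Phi$ we use the Hermite--Genocchi formula for divided differences \cite{dB}.
Applied to the function $\max(\xi,0)^9$, it shows that for distinct nonzero real numbers
$\xi_k$
$$9!\;{\rm vol}\Bigl\{m\in\Delta:\sum\xi_km_k\geq0\Bigr\}
=\sum_{\xi_k>0}\frac{\xi_k^9}{\prod_{j\neq k}(\xi_k-\xi_j)}.$$
Differentiate this at $\xi_k=k$ in the direction $l$. The map $m\mapsto(\sum m_k,\sum km_k)$
from $\ZZ^{10}$ to $\ZZ^2$ is surjective, so the derivative of the left hand side is exactly
$\Phi(l)$. Hence
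\begin{equation}\label{Phi}
\Phi(l)=\sum_{k=2}^6\frac{k^9}{\Pi_k}
\Biggl(\frac{9l_k}{k}-\sum_{j\neq k}\frac{l_k-l_j}{k-j}\Biggr),
\qquad\Pi_k=\prod_{j\neq k}(k-j),
\end{equation}
where $j$ runs over $\pm2,\ldots,\pm6$.

The only differences $k-j$ divisible by 11 are $5-(-6)$ and $6-(-5)$, and
$$\Pi_5=-11\cdot30240,\qquad\Pi_6=11\cdot207360.$$
It follows that $11\,\Phi(1,\ldots,1)\in\ZZ_{(11)}$. For the degrees $l_k$ of the $L_k$ it
follows that, modulo $11\ZZ_{(11)}$,
$$121\,\Phi(l)\equiv(l_5-l_6)\left(\frac{5^9}{30240}+\frac{6^9}{207360}\right)
\equiv\frac91+\frac2{-1}=7,$$
by (\ref{l56}). The lemma now follows from (\ref{cover}).
\end{pf}

\begin{pf}[Proof of Theorem \ref{degree}]
Let $g:Y\to\MH$ be either $\pi$ or $\psi$, with exceptional divisors $B_1$ and $B_2$, and write
$K_Y=g^*K+b_1B_1+b_2B_2$. Then
$$K_Y^{10}-K^{10}=c(B_1)+c(B_2),\qquad\mbox{where }\
c(B_i)=b_iB_i\cdot\sum_{j=0}^9K_Y^j\,(g^*K)^{9-j}.$$
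By Lemma \ref{canonical} the Cartier index of $K$ near $C_i$ is prime to 11, so
$b_i\in\ZZ_{(11)}$. If the Cartier index of $K_Y$ along $B_i$ is also prime to 11, then
$c(B_i)\in\ZZ_{(11)}$. By Lemma \ref{noeleven} this is the case for $T_1$ and $T_2$.

It is also the case for $E_1$. Indeed $K_{\MK}=\pi^*K+11E_1$ near $E_1$. A point of $E_1$ is
represented by a line $\CC y$ in $N$, where $y$ has nonzero components with characters
$t_0^a$, $t_1^b$ and $t_2^c$ for some $a,b,c\in\{1,2,3\}$. So some $R$-invariant monomial of
degree $e=ab+bc+ca\leq27$ does not vanish at $y$. If an element of $H$ multiplies $y$ by $s$,
then its 36th power lies in $R$, and so $s^{36e}=1$. Thus the stabiliser of this point acts
trivially on the $36e$th power of the normal line to the exceptional divisor, and $36eE_1$ is
Cartier at the point. Since 121 does not divide $36e$, the Cartier index of $11E_1$ is prime
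to 11.

Finally $\pi$ maps $E_2$ to a curve, so by Lemma \ref{canonical}
$$c(E_2)=9^{10}E_2^{10}+10\cdot9^9\,E_2^9\cdot\pi^*K.$$
This has 11-adic valuation $-2$ by Lemma \ref{E2}. Therefore so does
$$K_{\MK}^{10}-K_{\MT}^{10}=c(E_1)+c(E_2)-c(T_1)-c(T_2),$$
as required.
\end{pf}

\end{document}
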